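\documentclass[12pt]{amsart}
\usepackage{amssymb,enumitem,hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\lb}[1]{\langle#1\rangle}
\newcommand{\mc}{\mathcal}
\newcommand{\wti}{\widetilde}
\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\Ob}{\overline{\Omega}}
\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\tr}{tr}

\title[Generic finiteness in higher codimension]{Generic finiteness for free boundary minimal surfaces in higher codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53A10, 53C42}
\keywords{free boundary minimal surfaces, generic finiteness, branched covers, Jacobi fields}

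\begin{document}

\begin{abstract}
We prove that a generic smooth bounded domain in $\R^N$, $N\geq5$, contains only finitely many free boundary minimal surfaces of bounded area and topology, multiple covers aside. They are properly embedded, pairwise disjoint and non-degenerate. No convexity is assumed, and only the boundary of the domain is perturbed. The main point is to rule out convergence to a branched cover. Such convergence produces a Jacobi field on the cover which is also stationary under motions of the branch points, and we show that generically no such field exists.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$ be a bounded domain with smooth boundary. A \emph{free boundary minimal surface}, or \emph{FBMS}, in $\Omega$ is a compact branched minimal surface in $\Ob$ whose boundary lies on $\partial\Omega$ and which is orthogonal to $\partial\Omega$ along its boundary. Its interior may touch $\partial\Omega$; if it does not, the surface is called \emph{proper}. The subject goes back to Courant \cite{Cou}. Min-max methods \cite{Str,Fra} and eigenvalue optimization \cite{FS} produce minimal surfaces with free boundary, often in high codimension, with control of their area and topology. To count such surfaces, or to use them in a Morse theory, one first needs to know that there are finitely many.

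For embedded hypersurfaces this is understood. Guang--Wang--Zhou \cite{GWZ} and Wang \cite{Wang} proved finiteness under area and index bounds for a generic metric on a compact manifold with boundary of dimension between $3$ and $7$, allowing improper hypersurfaces. The purpose of this paper is to prove generic finiteness for surfaces of higher codimension. We keep the Euclidean metric and move only $\partial\Omega$.

Let $\mc D$ be the space of smooth bounded domains in $\R^N$ with the $C^\infty$ topology. A FBMS $u:S\to\Ob$ is \emph{simple} if no two disjoint non-empty open subsets of $S$ have the same image. This excludes multiple covers. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $N\geq5$. There is a residual set $\mc G\subset\mc D$ such that every $\Omega\in\mc G$ has the following properties.
\begin{enumerate}
\item Every simple FBMS in $\Omega$ is a proper embedding and has no non-trivial Jacobi field. Two connected simple FBMSs either have the same image or are disjoint.
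\item For every $\Lambda>0$, there are, up to reparametrization, only finitely many connected simple FBMSs $u:S\to\Ob$ with
\begin{equation}\label{eq:bounds}
\area(u)\leq\Lambda,\qquad -\chi(S)\leq\Lambda.
\end{equation}
\end{enumerate}
\end{theorem}

Part (1) does not imply part (2), because distinct embedded surfaces could converge to a branched cover of a non-degenerate one. Our second result describes such convergence, in every domain and every codimension. We call a Jacobi field on a branched cover \emph{balanced} if its index form is stationary when the covering map is deformed; see Definition \ref{def:balanced}.

\begin{theorem}\label{thm:Jacobi}
Let $N\geq3$, and let $\Sigma$ be a connected properly embedded FBMS in $\Omega\in\mc D$. Suppose that $u_k$ are connected immersed FBMSs in $\Omega$ satisfying \eqref{eq:bounds}, whose images converge to $\Sigma$ in Hausdorff distance and are not contained in $\Sigma$. Then some branched cover of $\Sigma$ carries a non-trivial balanced Jacobi field.
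\end{theorem}

In a convex domain the area bound can be replaced by an index bound.

\begin{corollary}\label{cor:index}
Suppose that $\Omega\in\mc G$ and that $\partial\Omega$ has positive principal curvatures. Then $\Omega$ contains only finitely many connected orientable simple FBMSs of any given topological type and Morse index.
\end{corollary}

\begin{remark}
Two difficulties arise here which are absent from \cite{GWZ,Wang}.
\begin{enumerate}[label=(\roman*)]
\item Limits of embedded surfaces can have branch points and self-intersections. These lie in the interior, but they have to be removed by moving the boundary.
\item Sheets cannot be ordered by height. The limiting Jacobi field therefore lives on a branched cover, and branched covers come in continuous families.
\end{enumerate}
Our argument does not prove finiteness for immersed surfaces when $N=3$ or $4$, where self-intersections survive perturbation. It also does not treat submanifolds of dimension greater than two.
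\end{remark}

We briefly review earlier work. Compactness for closed minimal surfaces of bounded topology was established by Choi--Schoen \cite{CS}, Anderson \cite{An} and White \cite{Wh87}. Sharp \cite{Sh} treated hypersurfaces of bounded area and index. White \cite{Wh91,Wh17} proved that closed immersed minimal submanifolds, including their unbranched covers, are non-degenerate for generic metrics. Moore \cite{Mo} proved generic non-degeneracy and absence of branch points for prime closed minimal surfaces in higher codimension. Generic transversality is treated in \cite{Wh19}. For the Plateau problem, B\"ohme--Tromba \cite{BT} obtained generic finiteness results for discs by stratifying according to branching. Part (1) of Theorem \ref{thm:main} follows the strategy of these papers. In the free boundary setting, the results preceding \cite{GWZ} are those of Fraser--Li \cite{FL} and Ambrozio--Carlotto--Sharp \cite{ACS}, both in codimension one.

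We now explain the idea behind part (2). For pseudoholomorphic curves, convergence to branched covers is excluded by Wendl's super-rigidity theorem \cite{We}: generically the normal operator is injective on every branched cover. This is too much to ask of the Jacobi operator, which is self-adjoint. If the index of a cover changes as its branch points move, then some intermediate cover has a Jacobi field, and no small perturbation removes it.

The remedy is that a Jacobi field obtained as a limit satisfies an extra condition. For example, the complex curves $\{y^2=\varepsilon^2z\}\subset\mathbb C^2$ collapse to a double plane, and the normalized displacement is $w=\operatorname{Re}(c\sqrt z)$ with $c=(1,-i)$. Such a $w$ is harmonic for every complex vector $c$, but it is balanced only if $c\cdot c=0$. This gives two real equations for the two parameters of the branch point, and they say that the index form is critical in those parameters. So a balanced Jacobi field exists only if zero is a critical value of a variational problem to which Sard's theorem applies. The precise statement is Theorem \ref{thm:Sard}. The balancing condition is the inner variation condition of Almgren \cite{Alm}. Its interpretation as criticality of an eigenvalue in the branch points appears, for the Laplacian on $S^2$, in work of Taubes--Wu \cite{TW}.

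The paper is organized as follows. Section \ref{S:prelim} fixes notation and recalls known results. Part (1) of Theorem \ref{thm:main} is proved in Section \ref{S:bumpy}. Section \ref{S:compact} contains the compactness theorem, and Section \ref{S:Jacobi} the proof of Theorem \ref{thm:Jacobi}. In Section \ref{S:finite} we finish the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:index}.

\section{Preliminaries}\label{S:prelim}

We write $\n$ for the outer unit normal of $\partial\Omega$. For small $h\in C^\infty(\partial\Omega)$, let $\Omega_h$ be the domain bounded by $\{y+h(y)\n(y)\}$. These charts make $\mc D$ a second countable Baire space.

\begin{definition}
Let $S$ be a compact surface with a conformal structure, not necessarily connected or orientable. A \emph{FBMS} is a smooth, harmonic, weakly conformal map $u:S\to\Ob$, non-constant on each component, such that $u(\partial S)\subset\partial\Omega$ and the normal derivative of $u$ along $\partial S$ is parallel to $\n$.
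\end{definition}

Every component of $S$ has non-empty boundary. At each point $p$ there is an expansion
\[u(z)-u(p)=\operatorname{Re}(cz^m)+o(|z|^m),\qquad c\neq0,\quad c\cdot c=0,\]
which may be differentiated once; see \cite{DHT}. We call $m$ the multiplicity, and $p$ a branch point if $m\geq2$. If $p\in\partial S$ and $z$ ranges over an upper half-disc, then $\operatorname{Re}c$ is tangent to $\partial\Omega$ and $\operatorname{Im}c$ is a non-zero multiple of $\n$. Since $u$ stays in $\Ob$, the function $\operatorname{Im}z^m$ cannot change sign, and so $m=1$. Thus the branch points are interior and finite in number.

\subsection{Jacobi fields and the Morse index}
Let $A$ be the second fundamental form, $A_w$ the shape operator of a normal vector $w$, $\nabla$ the normal or Levi-Civita connection, and $\eta$ the outer conormal. The index form is
\[Q(w,w)=\int_S\big(|\nabla w|^2-|A_w|^2\big)-\int_{\partial S}\lb{D_w\n,w},\]
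and its index is the \emph{Morse index}. The associated operators are
\[Lw=\Delta w+\sum_{i,j}\lb{A(e_i,e_j),w}A(e_i,e_j),\qquad Bw=\nabla_\eta w-(D_w\n)^\perp.\]
A \emph{Jacobi field} is a solution of $Lw=0$, $Bw=0$. A FBMS without non-trivial Jacobi fields is \emph{non-degenerate}.

\subsection{Branched covers}
Let $\Sigma$ be a properly embedded FBMS. A \emph{branched cover} $\pi:\wti\Sigma\to\Sigma$ is obtained from a finite covering of $\Sigma\setminus P$, where $P\subset\Sigma\setminus\partial\Sigma$ is finite, by filling in the punctures. We allow $\wti\Sigma$ to be disconnected and $P$ to be empty. Pulling back the coefficients of $Q$ gives a bounded form $Q_\pi$ on $H^1(\wti\Sigma;\pi^*N\Sigma)$, which is coercive up to a compact term. Its null vectors are the Jacobi fields of the cover.

Let $Y$ be a smooth vector field with compact support in the interior of $\Sigma$, and let $\phi_s$ be its flow. Parallel transport along the flow lines turns a section $w$ over $\pi$ into a section $w_s$ over $\phi_s\circ\pi$. Put
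\[\delta_YQ(w)=\frac{d}{ds}\Big|_{s=0}Q_{\phi_s\circ\pi}(w_s,w_s).\]
This is the integral over $\wti\Sigma$ of a quadratic form in $(w,\nabla w)$ whose coefficients are linear in $(Y,\nabla Y)$.

\begin{definition}\label{def:balanced}
A section $w\in H^1(\wti\Sigma;\pi^*N\Sigma)$ is \emph{balanced} if $\delta_YQ(w)=0$ for all such $Y$.
\end{definition}

\subsection{Known results}\label{SS:known}
We use the following standard facts about immersed FBMSs in a fixed domain. Areas and integrals are counted with multiplicity.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:Sob} For every ambient vector field $X$ we have $\int_S\Div_SX=\int_{\partial S}\lb{X,\n}$. Multiplying an extension of $\n$ by a function on $S$ gives $\int_{\partial S}|f|\leq C\int_S(|f|+|\nabla f|)$. With the Michael--Simon inequality \cite{MS}, this gives $\|f\|_{L^2}\leq C\int_S(|f|+|\nabla f|)$, where $C=C(\Omega)$.
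\item\label{F:mon} By the monotonicity formula \cite{GJ}, the area in any ball of radius $r$ is at most $C\area(u)r^2$. Tangent varifolds of a stationary varifold with free boundary are cones.
\item\label{F:eps} Given $\theta>0$, there are $\varepsilon,r_0>0$ such that if $r\leq r_0$ and $\int_{u^{-1}(B_r(y))}|A|^2\leq\varepsilon$, then $|A|\leq\theta/r$ over $B_{r/2}(y)$. Local bounds on area and $|A|$ give smooth subsequential convergence as immersions. See \cite{CS,An,FL}. The proofs, by point selection and Schauder estimates, are local and hold in any codimension.
\item\label{F:rem} A bounded harmonic map on a punctured disc extends smoothly. So does a harmonic map of finite energy on a punctured half-disc with free boundary on $\partial\Omega$; see \cite{Fra,Sch}.
\item\label{F:UC} Unique continuation \cite{Ar} holds for $L$ and for the difference of two minimal graphs. In particular, a solution with zero Cauchy data on a boundary arc vanishes.
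\end{enumerate}

\subsection{A transversality lemma}
We use the Sard--Smale argument in the following local form.

\begin{lemma}\label{lem:trans}
Let $X,Z$ be Banach spaces, and let $\mc F$ be a $C^1$ map from a neighborhood of the origin in $C^k(\partial\Omega)\times X$ to $Z$, with $\mc F(0,0)=0$. Suppose that $D_\xi\mc F(0,0)$ is Fredholm of index $\iota\leq0$, and that $D\mc F(0,0)$ maps $C^\infty(\partial\Omega)\times X$ onto $Z$. Then there are neighborhoods $U\subset C^\infty(\partial\Omega)$ and $V\subset X$ of the origin such that
\[\{h\in U:\ \mc F(h,\xi)=0\text{ and }D_\xi\mc F(h,\xi)\text{ is not onto, for some }\xi\in V\}\]
is nowhere dense. If $\iota<0$, the second condition holds at every such zero.
\end{lemma}

\begin{proof}
Choose a finite dimensional $E\subset C^\infty(\partial\Omega)$ such that $D\mc F$ maps $E\times X$ onto $Z$ near the origin. Let $V$ be a small closed ball. By the implicit function theorem, a zero $\xi\in V$ of $\mc F(h,\cdot)$ depends continuously on $h$ and on its component in the finite dimensional space $\ker D_\xi\mc F(0,0)$. Hence the displayed set is closed in $U$.

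For fixed $h$, the zeros of $(e,\xi)\mapsto\mc F(h+e,\xi)$ form a $C^1$ manifold of dimension $\dim E+\iota\leq\dim E$. If $h+e$ is in the displayed set, then $e$ is a critical value of the projection of this manifold to $E$. By Sard's theorem such $e$ form a null set.
\end{proof}

\section{Bumpy domains}\label{S:bumpy}

In this section we prove the following statement, in which $S$ may be disconnected.

\begin{theorem}\label{thm:bumpy}
Let $N\geq5$. For all $\Omega$ in a residual set $\mc G_1\subset\mc D$, every simple FBMS in $\Omega$ is a non-degenerate proper embedding.
\end{theorem}

This gives part (1) of Theorem \ref{thm:main}. Indeed, by \ref{F:UC}, the disjoint union of two connected properly embedded FBMSs with different images is simple, and hence embedded.

We begin with two lemmas, which show that the boundary controls the interior.

\begin{lemma}\label{lem:arcs}
If $u$ is simple, then each component of $S$ has an open boundary arc $J$ such that $u|_J$ is an embedding and $u(J)\cap u(\partial S\setminus J)=\emptyset$.
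\end{lemma}

\begin{proof}
The map $u|_{\partial S}$ is an immersion, so the points of $\partial S$ which share their image with another point of $\partial S$ form a closed set. If this set contained an arc, Baire's theorem would give two disjoint boundary arcs with the same image. The conormal equals $\n$ along both. By \ref{F:UC} the two sheets would coincide nearby, and $u$ would not be simple.
\end{proof}

Let $\mc J$ be the union of these arcs, one for each component. We may shrink them whenever convenient.

\begin{lemma}\label{lem:jets}
Let $u$ be a simple immersed FBMS, and fix finitely many points of $S\setminus\overline{\mc J}$. There is a smooth normal field $\psi$ with $L\psi=0$ and $\spt B\psi\subset\mc J$ which has prescribed $1$-jets at the interior points and prescribed values at the boundary points.
\end{lemma}

\begin{proof}
Let $j\psi\in\R^l$ denote the data to be prescribed. It suffices to show that
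\[(\psi,\zeta)\longmapsto(L\psi,\ B\psi-\zeta,\ j\psi)\]
maps $W^{2,4}\times C_c^\infty(\mc J)$ onto $L^4\times W^{3/4,4}\times\R^l$. Since $(L,B)$ is Fredholm, the range is closed. Let $(\omega,\omega',c)$ annihilate it.

Away from the chosen points, regularity for the adjoint problem shows that $\omega$ is a smooth Jacobi field and that $\omega'=-\omega|_{\partial S}$. Varying $\zeta$ gives $\omega'=0$ on $\mc J$. Thus $\omega$ has zero Cauchy data on $\mc J$, and $\omega=0$ in $L^{4/3}$ by \ref{F:UC}. Now test with fields $\psi$ which vanish on $\partial S$ and near the interior points, and have arbitrary normal derivative. This gives $\omega'=0$, and then $c=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bumpy}]
Fix $\Omega$ and a simple FBMS $u:S\to\Ob$, with branch points $p_i$ of multiplicities $m_i\geq2$. There may be none.

\medskip
\textbf{Step 1}: \emph{An equation for the nearby surfaces.}

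Let $\rho$ be a positive function on $S\setminus\{p_i\}$ which equals $|u-u(p_i)|$ near $p_i$. Let $C^{k,\alpha}_\beta$ be the weighted H\"older space of normal fields with $|\nabla^j\psi|=O(\rho^{\beta-j})$ in the induced metric. Fix $\delta>0$ smaller than every $1/m_i$.

For $x$ in a thin collar of $\partial S$, let $x'\in\partial S$ be the nearest point, and write $\n'=\n(u(x'))$. For small $h$ and $y\in\R^N$, let $\sigma_h(x',y)$ be the small number such that
\[u(x')+y-\lb{y,\n'}\n'+\sigma_h(x',y)\,\n'\in\partial\Omega_h.\]
Note that $\sigma_0=O(|y|^2)$. Let $\kappa$ be a cutoff supported in the collar and equal to $1$ near $\partial S$. For small $\psi\in C^{2,\alpha}_{1+\delta}$, the map
\begin{equation}\label{eq:graph}
v_0=u+\psi+\kappa\,\sigma_h(x',\psi)\,\n'
\end{equation}
sends $\partial S$ to $\partial\Omega_h$.

Pairs consisting of a point and a $2$-plane through it form a manifold of dimension $3N-4$. For each $i$, choose a $(3N-4)$-parameter family of rigid motions $R_i$, containing the identity, which carries $u(p_i)$ and the tangent plane there to all nearby pairs. Let $\kappa_i$ be a cutoff on $S$ around $p_i$, and set
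\[v=v_0+\sum_i\kappa_i\,(R_iv_0-v_0),\qquad \xi=(\psi,(R_i)).\]
Define
\[\mc F(h,\xi)=\Big(H_v^\perp,\ \big(\eta_v-\n_{\partial\Omega_h}(v)\big)^\perp\Big)\in C^{0,\alpha}_{\delta-1}\times C^{1,\alpha}(\partial S).\]
Here $H_v$ is the mean curvature vector, and $\perp$ is the projection to the normal bundle of $u$. This map is $C^1$ in $(h,\xi)$ for $h\in C^k$ with $k$ large. It vanishes exactly when $v$ is minimal and meets $\partial\Omega_h$ orthogonally along $\partial S$.

Let $u'$ be a FBMS in $\Omega_h$ with the same branch points and multiplicities. Suppose that $h$ is small, and that $u'$ and its conformal structure are $C^\infty$ close to those of $u$. We claim that $u'$ is a reparametrization of a small zero of $\mc F(h,\cdot)$. Away from the $p_i$ this is clear. Near $p_i$, in isothermal coordinates, $\partial_zu'=z^{m_i-1}g$, where $g$ is holomorphic and close to the corresponding non-vanishing function for $u$. After a rigid motion $R_i^{-1}$, the surface is therefore an $m_i$-valued graph over the tangent plane of $u$, with slope uniformly $O(\rho^{1/m_i})$. Interior estimates bound $\psi$ near $p_i$ in $C^{2,\alpha}_{1+1/m_i}$. Since $\delta<1/m_i$ and $\psi$ is small on compact sets, it is small in $C^{2,\alpha}_{1+\delta}$.

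\medskip
\textbf{Step 2}: \emph{The index.}

We have $D_\psi\mc F(0,0)=(L,B)$. At $p_i$, the operator $L$ is asymptotic to the Laplacian on $\R^{N-2}$-valued functions on the cone of angle $2\pi m_i$. Its indicial roots are $j/m_i$, $j\in\mathbb Z$. Each has multiplicity $2(N-2)$, where for $j=0$ we count constants and logarithms.

We apply the Fredholm theory on conical ends \cite{LM}. If $\beta$ is not a root, then $(L,B)$ is Fredholm on $C^{2,\alpha}_\beta$. Its range is the annihilator of the solutions of $L\omega=0$, $B\omega=0$ with $|\omega|=O(\rho^{-\beta})$. As $\beta$ increases past a root, the index drops by the multiplicity.

By self-adjointness the indices at $\pm\delta$ are opposite, so each $p_i$ contributes $-(N-2)$ to the index at $\delta$. There are $m_i$ further roots between $\delta$ and $1+\delta$. Adding the parameters $R_i$, we find that $D_\xi\mc F(0,0)$ has index
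\begin{equation}\label{eq:index}
\sum_i\big(3N-4-(N-2)(1+2m_i)\big)=\sum_i\big(2-2(N-2)(m_i-1)\big).
\end{equation}
This is zero if $u$ is an immersion, and negative otherwise.

\medskip
\textbf{Step 3}: \emph{Surjectivity.}

Let $\zeta$ be a smooth normal field with compact support in $\mc J$. It is tangent to $\partial\Omega$ and normal to $u(\partial S)$. By Lemma \ref{lem:arcs}, there is $f\in C^\infty(\partial\Omega)$, supported near $u(\spt\zeta)$, with $f=0$ and $\nabla f=\zeta$ along $u|_{\partial S}$. For $h=tf$ and $\xi=0$ we have $v=u$, while the normal of $\partial\Omega_h$ changes at the rate $-\nabla f$. Hence
\begin{equation}\label{eq:control}
D_h\mc F(0,0)f=(0,\zeta).
\end{equation}
A solution $\omega$ as in Step 2 which annihilates all these pairs vanishes on $\mc J$. It then has zero Cauchy data there, so $\omega=0$. Therefore $D\mc F(0,0)$ is onto.

\medskip
\textbf{Step 4}: \emph{Removing the defects.}

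If $u$ is not a non-degenerate proper embedding, then one of the following holds. In Cases 2--5, $u$ is an immersion.

\emph{\underline{Case 1:} $u$ has a branch point.} Lemma \ref{lem:trans} applies to $\mc F$, and the index \eqref{eq:index} is negative.

\emph{\underline{Case 2:} $u$ is degenerate.} Lemma \ref{lem:trans} applies to $\mc F$ with index zero. At any small zero, $D_\xi\mc F$ is the operator $(L,B)$ of the corresponding surface, up to bundle isomorphisms. So it is onto exactly when that surface is non-degenerate.

\emph{\underline{Case 3:} $u(p)\in\partial\Omega$ for an interior point $p$.} Let $b_h$ be the signed distance to $\partial\Omega_h$. Add $p$ to the unknowns, and add the three equations $b_h(v(p))=0$, $d(b_h\circ v)_p=0$. They hold at any interior touching point. The index is $-1$.

\emph{\underline{Case 4:} $u(p)=u(q)$ for interior points $p\neq q$.} Add the unknowns $p,q$ and the equation $v(p)=v(q)$. The index is $4-N<0$.

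\emph{\underline{Case 5:} $u(p)=u(q)$ for boundary points $p\neq q$.} Add the unknowns $p,q\in\partial S$, and require the projection of $v(p)-v(q)$ to $T_{u(p)}\partial\Omega$ to vanish. The index is $3-N<0$.

In Cases 3--5 we must check that the enlarged linearization is onto. Shrink $\mc J$ so that $u(p)\notin u(\overline{\mc J})$. By \eqref{eq:control}, each field $\psi$ from Lemma \ref{lem:jets} belongs to a pair $(f,\psi)\in\ker D\mc F(0,0)$ with $f=0$ near $u(p)$. In Case 3 the vector $\n$ is normal to $u$ at $p$, so the $1$-jet of $\lb{\psi,\nabla b_0}$ at $p$ is arbitrary. In Cases 4 and 5, take $\psi(q)=0$ and $\psi(p)$ arbitrary, and obtain the tangential directions by moving $p$. Thus Lemma \ref{lem:trans} applies in all five cases.

Finally, fix one of the five cases, the surface $S$, and the branch points and multiplicities. Up to diffeomorphism there are countably many such choices. For each choice, consider all tuples consisting of a domain, a conformal structure, a simple FBMS with that defect, and the points $p,q$ if present. They form a second countable space in the $C^\infty$ topology. By Step 1 and Lemma \ref{lem:trans}, every tuple has a neighborhood whose projection to $\mc D$ is nowhere dense. Countably many of these neighborhoods cover the space, which proves the theorem.
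\end{proof}

\section{Compactness}\label{S:compact}

The next result is the free boundary form of the compactness theorems in \cite{CS,An}. We include the proof because the limit may be branched or improper.

\begin{theorem}\label{thm:cpt}
Let $\Omega\in\mc D$, and let $u_k:S_k\to\Ob$ be connected immersed FBMSs satisfying \eqref{eq:bounds}. After passing to a subsequence, there is a finite set $\mc W\subset\Ob$ such that the following hold.
\begin{enumerate}
\item Over $\Ob\setminus\mc W$, the $u_k$ converge locally smoothly to an immersion $v:T\to\Ob\setminus\mc W$, under which compact sets have compact preimages.
\item The images of the $u_k$ converge in Hausdorff distance to $K=\overline{v(T)}$. This set is connected, and it is the image of a simple FBMS, whose domain may be disconnected.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Step 1}: \emph{Convergence.}

By \ref{F:Sob} the boundary lengths are bounded. The geodesic curvature of $\partial S_k$ in $S_k$ is a normal curvature of $\partial\Omega$, so it is bounded too. The Gauss--Bonnet theorem gives
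\[\frac12\int_{S_k}|A|^2=-2\pi\chi(S_k)+\int_{\partial S_k}k_g\leq C.\]
Pass to a weak limit of the push-forwards of the measures $|A|^2$. Let $\mc W$ be the finite set of its atoms of mass at least $\varepsilon/2$, where $\varepsilon$ is given by \ref{F:eps} with $\theta=1$. Then \ref{F:eps} gives (1). The limit has finite total curvature and satisfies the area bound in \ref{F:mon}.

We may assume that the images converge to a compact connected set $K$, and $K\setminus\mc W=v(T)$. Constant vector fields in \ref{F:Sob} give $\int_{\partial S_k}\n=0$, so $K$ is not a single point. Hence $K$ has no isolated points, and $K=\overline{v(T)}$.

\medskip
\textbf{Step 2}: \emph{Removing the multiplicity.}

Call two points of $T$ equivalent if $v$ defines the same germ of surface at both. Suppose that equivalent pairs $(x_j,y_j)$ converge to $(x,y)$. The images and tangent planes at $x$ and $y$ agree. At a boundary point the tangent plane contains $\n$, whereas at an interior point lying over $\partial\Omega$ it is tangent to $\partial\Omega$. So $x$ and $y$ are both interior points or both boundary points. By \ref{F:UC} they are equivalent.

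The quotient $T_0$ is therefore a surface. The induced immersion $v_0:T_0\to\Ob\setminus\mc W$ has the same image and the same bounds as $v$. Distinct points have distinct germs, so $v_0$ is simple by Baire's theorem.

\medskip
\textbf{Step 3}: \emph{Removing the singularities.}

Let $p\in\mc W\cap K$. By the area bound and a cutoff argument, $v_0$ is stationary with free boundary across $p$. Since its total curvature is finite, \ref{F:eps} gives $|v_0-p|\,|A|\to0$ as $v_0\to p$. So its rescalings at $p$ subconverge smoothly on annuli, and the limits are cones by \ref{F:mon}.

It follows that, for small $r$, the function $|v_0-p|$ has no critical point with value in $(0,r]$, either on $T_0$ or on $\partial T_0$. Thus $v_0^{-1}(B_r(p))$ is a finite union of annuli and strips, on each of which $v_0\to p$ at the inner end. The area bound and a logarithmic cutoff show that each such end has zero capacity.

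An annulus is therefore conformally a punctured disc, and a strip is conformally a punctured half-disc. By \ref{F:rem}, $v_0$ extends smoothly over each puncture. Filling in all punctures gives a simple FBMS with image $K$.
\end{proof}

\begin{remark}
An annulus with $p\in\partial\Omega$ gives an interior touching point. This is what happens when a boundary component collapses as in \cite{GWZ}. In a generic domain it is excluded by Theorem \ref{thm:bumpy}.
\end{remark}

\section{Existence of Jacobi fields}\label{S:Jacobi}

\begin{proof}[Proof of Theorem \ref{thm:Jacobi}]
Apply Theorem \ref{thm:cpt}. We have $K=\Sigma$, and we may assume that $\mc W\subset\Sigma$. Then $v:T\to\Sigma\setminus\mc W$ is a finite covering. It is trivial near the points of $\mc W\cap\partial\Sigma$, since a punctured half-disc is simply connected. So it extends to a branched cover $\pi:\wti\Sigma\to\Sigma$.

Extend $\Sigma$ slightly past its boundary to a smooth surface $\Sigma'$. Write each point near $\Sigma$ as $x+y$, with $x\in\Sigma'$ and $y\in N_x\Sigma'$, and put $d=|y|$. For a $2$-plane $P$ at this point, with orthonormal basis $e_1,e_2$, define its tilt by $\tau^2=|e_1^\perp|^2+|e_2^\perp|^2$, where $\perp$ is the projection to $N_x\Sigma'$. For large $k$, both $d$ and $\tau$ are functions on $S_k$. Set
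\[\varepsilon_k^2=\int_{S_k}d^2.\]
By hypothesis $\varepsilon_k>0$ and $\varepsilon_k\to0$.

\medskip
\textit{Claim A: there is $C$, independent of $k$, such that}
\[\sup_{S_k}d^2+\int_{S_k}\tau^2\leq C\varepsilon_k^2.\]

\begin{proof}[Proof of Claim A]
The Hessian of $d^2/2$ is the identity on $N_x\Sigma'$ and equals $-A_y(I-A_y)^{-1}$ on $T_x\Sigma'$. If $x+y\in\Ob$, then $x$ lies within $O(d)$ of $\Sigma$, and so $\tr A_y=O(d^2)$. Since $S_k$ is minimal,
\[\Delta_{S_k}d^2=2\tau^2+O(d\tau^2+d^2),\qquad|\nabla^{S_k}d^2|\leq2d\tau.\]
If $x+y\in\partial\Omega$, then $x$ lies within $O(d)$ of $\partial\Sigma$, because $\Sigma$ is proper. Hence $\n(x+y)$ is within $O(d)$ of $T_x\Sigma'$, and
\[\partial_\eta d^2=2\lb{y,\n}=O(d^2)\quad\text{on }\partial S_k.\]

Choose $b\in C^\infty(\Ob)$ with $\partial_\n b=1$, and let $f=e^{-ab}d^2$ for a large constant $a$. For large $k$ we obtain
\[\Delta f\geq c\tau^2-Cf\ \text{ on }S_k,\qquad\partial_\eta f\leq0\ \text{ on }\partial S_k,\]
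with $c>0$. Integrating gives the bound on $\tau$. Moser iteration, with the Sobolev inequality in \ref{F:Sob}, gives $\sup f\leq C\int f$.
\end{proof}

\textit{Claim B: the normalized displacements subconverge to a non-trivial Jacobi field $w$ on $\wti\Sigma$.}

\begin{proof}[Proof of Claim B]
Over each compact subset of $T$, write $u_k$ in the form \eqref{eq:graph}, with $u=v$, $h=0$ and $\psi=\psi_k\to0$ smoothly. By Claim A, $|\psi_k|\leq C\varepsilon_k$. Schauder estimates give a subsequence such that $\psi_k/\varepsilon_k\to w$ locally smoothly on $T$, where $Lw=0$ and $Bw=0$. The limit does not depend on the collar used in \eqref{eq:graph}, since $\sigma_0$ is quadratically small.

By Claim A, $w$ is bounded and has finite Dirichlet energy. Points have zero capacity, so $w$ is a null vector of $Q_\pi$ on $H^1(\wti\Sigma;\pi^*N\Sigma)$. By Claim A and \ref{F:mon}, the part of $S_k$ within distance $r$ of $\mc W$ contributes at most $Cr^2\varepsilon_k^2$ to $\int d^2$. Hence $\int_{\wti\Sigma}|w|^2=1$.
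\end{proof}

The remaining claim needs care. Tilt energy of order $\varepsilon_k^2$ may concentrate at $\mc W$, and we have no graphical description of $S_k$ there. We use variations which do not see this energy.

\medskip
\textit{Claim C: $w$ is balanced.}

\begin{proof}[Proof of Claim C]
First let $Y$ be a vector field with compact support in the interior of $\Sigma$ such that
\begin{equation}\label{eq:Y}
\Div Y=0\ \text{ near }\mc W,\qquad\nabla Y=0\ \text{ on }\mc W.
\end{equation}
Parallel transport along the flow $\phi_s$ of $Y$ defines a flow on a tubular neighborhood of $\Sigma$. Its generator is
\[\widehat Y(x+y)=(I-A_y)Y(x).\]
For large $k$ this field vanishes on $\partial S_k$, so
\begin{equation}\label{eq:first}
\int_{S_k}\Div_{S_k}\widehat Y=0.
\end{equation}
Let $D_r\subset\Sigma$ be the $r$-neighborhood of $\mc W$, with $r$ so small that $\Div Y=0$ on $D_r$. Put $T_r=\pi^{-1}(\Sigma\setminus D_r)$. We split the integral in \eqref{eq:first} according to whether $x\in D_r$.

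The area element of a normal graph $x+\psi(x)$ is
\begin{equation}\label{eq:area}
\begin{split}
F&=\sqrt{\det\big((I-A_\psi)^2+(\nabla\psi)^T\nabla\psi\big)}\\
&=1+\tfrac12\big(|\nabla\psi|^2-|A_\psi|^2\big)+O\big(|\psi|^3+|\nabla\psi|^3\big).
\end{split}
\end{equation}
The flow of $\widehat Y$ carries the graph of $\psi$ to the graph of $\psi_s$. Choose the collar in \eqref{eq:graph} disjoint from $\spt Y$. Differentiating the area, we see that the part of \eqref{eq:first} outside $D_r$ equals
\[\int_{T_r}\Div Y+\tfrac12\varepsilon_k^2\,\delta_YQ(w)\big|_{T_r}+o(\varepsilon_k^2).\]
Here the restriction means that the integral defining $\delta_YQ$ is taken over $T_r$. The first term is $\deg\pi\cdot\int_\Sigma\Div Y=0$.

Now let $x\in D_r$, and write $G(x,y,P)=\Div_P\widehat Y(x+y)$. At $y=0$, for tangent $e$ and normal $\nu$, we have
\[D_e\widehat Y=\nabla_eY+A(e,Y),\qquad D_\nu\widehat Y=-A_\nu Y.\]
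The mixed terms are skew-symmetric. So the symmetric part of $D\widehat Y$ is that of $\nabla Y$. By \eqref{eq:Y} it is trace-free and of size $O(r)$. Hence, for every plane $P$,
\[|G(x,0,P)|\leq Cr\tau^2.\]
For planes close to $T_x\Sigma$ we also have
\[G=\Div Y+\frac{d}{ds}\Big|_{s=0}\log F=O(d^2+\tau^2),\]
because \eqref{eq:area} has no linear term. Thus $\partial_yG$ vanishes at $(x,0,T_x\Sigma)$. Since $G$ is smooth, it follows that for every $P$
\[|G(x,y,P)|\leq C(r\tau^2+d\tau+d^2).\]
By Claim A, \ref{F:mon} and the Cauchy--Schwarz inequality, the part of \eqref{eq:first} over $D_r$ is at most $Cr\varepsilon_k^2$ in absolute value for large $k$. Divide \eqref{eq:first} by $\varepsilon_k^2$, let $k\to\infty$, and then let $r\to0$. This gives $\delta_YQ(w)=0$.

Finally, a field satisfying \eqref{eq:Y} can take arbitrary values at the interior points of $\mc W$. Near each such point, take the gradient of a linear function in normal coordinates and rotate it by a right angle. By linearity, it remains to treat a field $Y$ which vanishes on $\mc W$. Cutting it off at distance $r$ from $\mc W$ gives fields satisfying \eqref{eq:Y}. They are bounded in $C^1$, and they converge to $Y$ in $C^1_{\rm loc}(\Sigma\setminus\mc W)$ as $r\to0$. Dominated convergence gives $\delta_YQ(w)=0$.
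\end{proof}

Claims B and C prove the theorem.
\end{proof}

\section{Generic finiteness}\label{S:finite}

\subsection{A Sard theorem for branched covers}
For $t\in\R$, put
\[Q^t_\pi(w,w)=Q_\pi(w,w)+t\int_{\partial\wti\Sigma}|w|^2.\]
The added term does not affect Definition \ref{def:balanced}.

\begin{theorem}\label{thm:Sard}
Let $\Sigma$ be a connected properly embedded FBMS. For almost every $t\in\R$, there is no branched cover $\pi$ of $\Sigma$ for which $Q_\pi^t$ has a non-zero balanced null vector.
\end{theorem}

\begin{proof}
Fix a cover $\pi$ branched over a finite set $P$. Choose vector fields $Y_j$, with compact support in the interior of $\Sigma$, whose values on $P$ form a basis of $\bigoplus_{p\in P}T_p\Sigma$. Let $\Phi_s$ be the time-one flow of $\sum s_jY_j$. For small $s$, the sets $\Phi_s(P)$ fill a neighborhood of $P$ in the configuration space. Moreover, $\Sigma\setminus P$ has only finitely many coverings of each degree. So countably many families
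\begin{equation}\label{eq:family}
\{\Phi_s\circ\pi:\ |s|\leq s_0\}
\end{equation}
contain every branched cover, up to isomorphism. It suffices to treat one family.

Parallel transport identifies the forms $Q_{\Phi_s\circ\pi}$ with a smooth family of bounded forms $Q_s$ on the fixed separable Hilbert space $H=H^1(\wti\Sigma;\pi^*N\Sigma)$. Consider the smooth function
\[\mc R(s,w)=Q_s(w,w)\quad\text{on}\quad\R^{2|P|}\times\Big\{w\in H:\int_{\partial\wti\Sigma}|w|^2=1\Big\}.\]
Suppose that $w\neq0$ is a balanced null vector of $Q_s^t$. If $w$ vanished on $\partial\wti\Sigma$, it would have zero Cauchy data and would vanish by \ref{F:UC}. So we may normalize it to lie in the domain of $\mc R$. Then $\mc R(s,w)=-t$, and $\mc R$ is critical in $w$ at this point.

It is also critical in $s$. Indeed,
\[\partial_{s_j}Q_s(w,w)=\delta_YQ(w)+2Q_s(w,Ew),\]
where $Y=(\partial_{s_j}\Phi_s)\circ\Phi_s^{-1}$, and the bundle endomorphism $E$ accounts for the two choices of parallel transport. The first term vanishes because $w$ is balanced. Since $E=0$ near the boundary, the second term equals $2Q_s^t(w,Ew)=0$.

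Thus $-t$ is a critical value of $\mc R$. At any critical point, with value $-t$, the Hessian of $\mc R$ in $w$ is the restriction of $2Q_s^t$ to a hyperplane, and so it is Fredholm. By the implicit function theorem, the nearby critical points lie on a finite dimensional smooth submanifold. They are critical for the restriction of $\mc R$ to it. Sard's theorem shows that their values form a null set, and separability completes the proof.
\end{proof}

\subsection{Proof of the main theorem}

\begin{lemma}\label{lem:G2}
There is a residual set $\mc G_2\subset\mc D$ with the following property. If $\Omega\in\mc G_2$ and $\Sigma$ is a connected non-degenerate properly embedded FBMS in $\Omega$, then no branched cover of $\Sigma$ has a non-trivial balanced Jacobi field.
\end{lemma}

\begin{proof}
Let $\Sigma$ be such a surface in any $\Omega\in\mc D$. Apply the implicit function theorem to the map $\mc F$ of Section \ref{S:bumpy}. The nearby pairs are exactly $(\Omega_h,\Sigma_h)$, where $h$ ranges over an open set $U$ and $\Sigma_h$ depends continuously on $h$ in the smooth topology. Countably many such neighborhoods cover all the pairs under consideration.

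Identify $\Sigma_h$ and its normal bundle with those of $\Sigma$, and fix one family \eqref{eq:family}. Let $\mc B\subset U$ consist of those $h$ for which some member of this family, viewed as a cover of $\Sigma_h$, has a non-trivial balanced Jacobi field. It suffices to show that $\mc B$ is nowhere dense.

The set $\mc B$ is closed in $U$. To see this, let $h_j\to h$ and $s_j\to s$, and let $w_j$ be corresponding fields of unit $L^2$ norm. The index forms converge in operator norm and are uniformly coercive up to a compact term. Hence a subsequence of $w_j$ converges strongly in $H^1$ to a non-trivial Jacobi field. The conditions $\delta_YQ=0$ pass to the limit.

Now fix $h\in U$. As in \cite{Wh17}, we perturb by a squared distance. Choose $f\in C^\infty(\partial\Omega_h)$ equal to $\frac12\dist_{\partial\Omega_h}(\cdot,\partial\Sigma_h)^2$ near the embedded curve $\partial\Sigma_h$, and move $\partial\Omega_h$ by $tf\n$. Both $f$ and $\nabla f$ vanish on this curve. So, for small $t$, the same surface $\Sigma_h$ is a properly embedded FBMS in the new domain. For $w\in N\Sigma_h$ along the boundary, $\lb{D_w\n,w}$ changes by
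\[-t\nabla^2f(w,w)=-t|w|^2.\]
The index form of every cover therefore becomes $Q^t_\pi$. By Theorem \ref{thm:Sard}, the new domain lies outside $\mc B$ for almost every small $t$. Hence $\mc B$ has empty interior.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mc G=\mc G_1\cap\mc G_2$. Part (1) was proved in Section \ref{S:bumpy}. Suppose that $\Omega\in\mc G$ contains infinitely many distinct connected simple FBMSs satisfying \eqref{eq:bounds}. By part (1), they are embedded and pairwise disjoint.

By Theorem \ref{thm:cpt}, a subsequence converges in Hausdorff distance to a connected set $\Sigma$ which is the image of a simple FBMS. By Theorem \ref{thm:bumpy}, $\Sigma$ is a non-degenerate properly embedded surface. At most one term of the sequence meets $\Sigma$. Theorem \ref{thm:Jacobi} now gives a non-trivial balanced Jacobi field on a branched cover of $\Sigma$, contradicting Lemma \ref{lem:G2}.
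\end{proof}

\subsection{Index bound}

\begin{proof}[Proof of Corollary \ref{cor:index}]
It suffices to bound the area of an embedded orientable FBMS $S$ of index $I$, genus $\gamma$, and with $l$ boundary components. Let $\kappa_0>0$ be a lower bound for the principal curvatures of $\partial\Omega$.

We use the classical device of summing over the normal parts of an orthonormal basis $E_1,\dots,E_N$ of $\R^N$. We have
\[\sum_a|E_a^\perp|^2=N-2,\qquad\sum_a|\nabla E_a^\perp|^2=|A|^2=\sum_a|A_{E_a^\perp}|^2.\]
Hence, for every smooth function $\varphi$ on $S$,
\begin{equation}\label{eq:trace}
\sum_aQ(\varphi E_a^\perp,\varphi E_a^\perp)\leq(N-2)\Big(\int_S|\nabla\varphi|^2-\kappa_0\int_{\partial S}\varphi^2\Big).
\end{equation}

Let $0=\lambda_0<\lambda_1\leq\cdots$ be the Steklov eigenvalues of $S$. In the span of the first $NI+1$ eigenfunctions, choose $\varphi\neq0$ such that each $\varphi E_a^\perp$ is $L^2$-orthogonal to the $I$ negative eigensections of $Q$. The left side of \eqref{eq:trace} is then non-negative, and so $\lambda_{NI}\geq\kappa_0$.

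On the other hand, Girouard--Polterovich \cite{GP} proved that
\[\lambda_j\operatorname{Length}(\partial S)\leq2\pi j(\gamma+l).\]
This bounds the length of $\partial S$. The identity $2\area(S)=\int_{\partial S}\lb{x,\n}$ then bounds the area, and Theorem \ref{thm:main} applies.
\end{proof}

\end{document}
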